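# Sharp dimensional transitions in the super-radiant phases of a condensate in a two-pump cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate in a linear cavity lit by two pumps has been predicted, in a five-mode approximation, to cross over smoothly between one- and two-dimensional self-organised phases. We treat the same ideal condensate with all momentum modes, the full optical potential and cavity loss, and we measure dimension by the rank of the superfluid-fraction tensor. We prove that this tensor exists for all pump angles and never increases with the pump strength. For every geometry with exactly one independent spatial period, the system changes from a two-dimensional to a strictly one-dimensional superfluid at a single, finite pump strength. No Diophantine condition is needed. For an explicit set of angles this transition is separated from the super-radiant threshold by a two-dimensional super-radiant phase. We also show that the dimensions two, one and zero each occur on a dense set of angles.

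## I. Introduction

The self-organisation of a pumped condensate in an optical cavity realises the Dicke transition with atomic momentum states [1,2]. The atoms scatter light into the cavity, and this light builds the lattice that holds them. The beam geometry therefore controls which phases can form.

Shakya, Ratnakar and Ghosh [3] proposed two pumps at adjustable angles to the cavity axis. Using a Holstein–Primakoff (HP) approximation with five atomic modes, they found density patterns that deform continuously from tube-like to two-dimensional. Other work has treated two crossed pumps [4] and the untruncated mean-field equations for one pump [5]. Localisation has been found numerically in incommensurate cavity lattices [6] and emergent quasicrystals [7], and dimensional localisation has been studied in imposed three-dimensional moiré lattices [8]. The superfluid response of imposed twisted and composite lattices has also been computed [9,10]. To our knowledge, none of this work establishes whether the dimension of the two-pump phase changes at a true transition, or at which angles.

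We show that it does, on a dense family of curves in the plane of pump angles. The family contains three of the configurations of Ref. [3]. Finitely many plane waves cannot describe this transition, since they cannot suppress tunnelling completely.

Several tools are adapted from earlier work. Our correlation inequalities use the duplicated variables of Ginibre [11], in the Gaussian form of Fröhlich and Park [12]. One of them is an analogue of the inequality of Regev and Stephens-Davidowitz [13]. Related inequalities for Schrödinger operators appear in Ref. [14]. The strong-pump proof carries the complex-phase method of Herman [15] and of Sorets and Spencer [16] from one-dimensional equations to a partial differential equation on a cylinder. The weak-pump proof is a Newton iteration of the kind used by Kozlov [17].

Section II introduces the model. Section III constructs the superfluid tensor and the self-consistent state. Section IV gives the main theorem, Section V classifies the phases, and Section VI treats interactions. The longer proofs are in the Appendices.

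## II. Model system and the Hamiltonian

The pump wave vectors $\mathbf k_1,\mathbf k_2$ make angles $0<\theta_1<\theta_2<\pi$ with the cavity wave vector $\mathbf k_c$. We take all three to have unit length and measure energy in recoil units. As in the HP calculation of Ref. [3], the $N$ atoms do not collide and the cavity operator is replaced by its amplitude. This mean-field model on the infinite plane is the setting of our theorem.

For red detuning each atom has the Hamiltonian

$$H_\phi=-\Delta-W(\phi+Kx),\qquad W(\phi)=\big|\alpha\cos\phi_c+p(\cos\phi_1+\cos\phi_2)\big|^2 ,\tag{1}$$

where $Kx=(\mathbf k_c\cdot x,\mathbf k_1\cdot x,\mathbf k_2\cdot x)$ and $\phi\in\mathbb T^3$ holds the beam phases. We write $H=H_0$. In the notation of Ref. [3], $p^2=|U_p|/\omega_{rec}$ and $\alpha=(|U_0|/\omega_{rec})^{1/2}\langle\hat a\rangle$. The stationary cavity field obeys

$$(\delta-B-i\kappa)\,\alpha=\Theta,\qquad B=\langle\cos^2\phi_c\rangle,\quad \Theta=p\langle\cos\phi_c(\cos\phi_1+\cos\phi_2)\rangle .\tag{2}$$

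Here $\delta=-\Delta_c/N|U_0|$, and $\kappa\ge0$ is the decay rate in the same unit. We assume throughout that $\delta>1+\kappa$.

Put $X=\operatorname{Re}\alpha\ge0$ and $Y=|\alpha|^2$. Dropping a constant, $W=\sum_nJ_n\cos(n\cdot\phi)$ with the following coefficients.

| $n\in\mathbb Z^3$ | $e_c\pm e_j$ | $2e_c$ | $2e_j$ | $e_1\pm e_2$ |
|---|---|---|---|---|
| $J_n$ | $pX$ | $Y/2$ | $p^2/2$ | $p^2$ |

All of them are non-negative. We call the first four vectors $\mathcal N_0$ and write $\mathbf k_n=K^{\mathsf T}n$. Ref. [3] has half our coefficient in the last column, which changes none of the arguments.

The image of $K$ is the plane orthogonal to

$$\nu=\big(\sin(\theta_2-\theta_1),\,-\sin\theta_2,\,\sin\theta_1\big).$$

A common period $a$ of the beams satisfies $Ka=2\pi m$ with $m\in\mathbb Z^3$. The number of independent periods is therefore

$$r=\operatorname{rank}\{m\in\mathbb Z^3:\ m\cdot\nu=0\}\in\{0,1,2\}.$$

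The entries of $\nu$ are, up to sign, the sides of a triangle with angles $\theta_1$, $\theta_2-\theta_1$ and $\pi-\theta_2$. So the direction of $\nu$ is a coordinate on the space of angles. The points with $r=2$ are the rational directions, which are countable and dense. The points with $r=1$ are the remaining points of the curves $m\cdot\nu=0$.

Let $\mathbb T$ be the closure of $K\mathbb R^2$ in $\mathbb T^3$. If $r\le1$, then $\mathbf k_n\ne0$ for all $n\ne0$, and $\mathbb T=\mathbb T^3$.

## III. Path-integral approach

### A. The superfluid tensor

Let $x_t$ be Brownian motion with generator $\Delta$, started at the origin. For $\eta\in\mathbb R^2$ define

$$Z_T(\phi,\eta)=\mathbb E\exp\Big[\eta\cdot x_T+\int_0^TW(\phi+Kx_t)\,dt\Big],\qquad \Lambda(\eta)=\lim_{T\to\infty}\frac{\log Z_T}{T}.$$

**Lemma 1.** *Let $W$ be smooth and even on $\mathbb T^3$.*

*(a) The limit is uniform in $\phi\in\mathbb T$ and independent of it. It is continuous in the angles at every point with $r\le1$.*

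*(b) If $E>-\Lambda(\eta)$, there is a smooth $\sigma$ on $\mathbb T^3$ such that $w=e^{\eta\cdot x+\sigma(\phi+Kx)}$ satisfies $(H_\phi-E)w\le0$ for all $\phi\in\mathbb T$. If $E<-\Lambda(\eta)$, the same holds with the inequality reversed.*

*(c) With $F$ ranging over smooth functions for which $\nabla F$ and $F-\eta\cdot x$ are bounded,*

$$-\Lambda(\eta)=\sup_F\ \inf\operatorname{spec}\big(H-|\nabla F|^2\big).\tag{3}$$

*In particular $E_0=\inf\operatorname{spec}H=-\Lambda(0)$.*

The proof is in Appendix A. Equation (3) is a variational formula of Holland's type [18]. We now set

$$Q(\eta)=\Lambda(\eta)-\Lambda(0),\qquad f(\eta)=\lim_{s\to0}\frac{Q(s\eta)}{s^2}.$$

For a periodic lattice, $-\Lambda(\eta)$ is the lowest band energy at imaginary quasi-momentum. Then $f$ is the ratio of bare to effective mass, which is the superfluid-fraction tensor of the ideal condensate. In general, $Q$ generates the fluctuations of world-line displacements, as in the winding-number formula [19]. By Lemma 1 it does not depend on the beam phases when $r\le1$.

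### B. Correlation inequalities

Since $\Lambda(0)$ is convex in $J$, the right derivatives $G_n=\partial^+\Lambda(0)/\partial J_n$ exist. By the Hellmann–Feynman relation they are the averages $\langle\cos n\cdot\phi\rangle$. At a kink this definition selects the limit from larger couplings.

**Proposition 2.** *For all angles and all $J\ge0$:*

*(a) Each $G_n$ is non-decreasing, and $Q(\eta)$ is non-increasing, in every coupling.*

*(b) The limit $f$ exists, equals $\inf_{s>0}Q(s\eta)/s^2$, and is a quadratic form with $0\le f(\eta)\le|\eta|^2$.*

*(c) If $a$ is a period of $W(Kx)$, then $f(\eta)\ge c\,(\eta\cdot a)^2$ for some $c>0$.*

*Proof.* Let $\langle\cdot\rangle_T$ be the normalised path average at $\phi=0$, $\eta=0$. Take two independent paths $x,x'$. Under Wiener measure, $u=(x+x')/2$ and $v=(x-x')/2$ are independent and identically distributed. The product of the two weights is

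$$\exp\Big[2\sum_nJ_n\int_0^T\cos(\mathbf k_n\cdot u_t)\cos(\mathbf k_n\cdot v_t)\,dt\Big].$$

Expanding this exponential shows that $(A,A')=\langle A(u)A'(v)\rangle_T$ is a positive semidefinite symmetric form on real functionals.

(a) The addition formulas give

$$\operatorname{Cov}(\cos k\cdot x_s,\ \cos k'\cdot x_t)=2(A,A)\ge0,\qquad A=\sin(k\cdot u_s)\sin(k'\cdot u_t),$$

$$\operatorname{Cov}(\cosh\eta\cdot x_T,\ \cos k\cdot x_t)=-2(A,A)\le0,\qquad A=\sinh(\eta\cdot u_T)\sin(k\cdot u_t).$$

The first line makes all mixed $J$-derivatives of $\log Z_T(0,0)$ non-negative. The second makes $M_T(\eta)=\langle e^{\eta\cdot x_T}\rangle_T=\langle\cosh\eta\cdot x_T\rangle_T$ non-increasing in $J$. Divide the logarithms by $T$ and let $T\to\infty$.

(b) Apply the Cauchy–Schwarz inequality to $A=e^{(\eta+\eta')\cdot u_T}$ and $A'=e^{(\eta-\eta')\cdot u_T}$. It gives $M_T(\eta)^2M_T(\eta')^2\le M_T(\eta+\eta')M_T(\eta-\eta')$, and hence

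$$Q(\eta+\eta')+Q(\eta-\eta')\ge2Q(\eta)+2Q(\eta').\tag{4}$$

By induction, $Q(l\eta)\ge l^2Q(\eta)$ for integers $l$. Since $Q$ is even and convex, it is non-decreasing along rays. For $0<s<s'$ it follows that $Q(s'\eta)\ge\lfloor s'/s\rfloor^2Q(s\eta)$. So the limit exists and equals the infimum.

The limit is convex, homogeneous of degree two, and inherits (4). Applying (4) to the pair $\eta+\eta'$, $\eta-\eta'$ gives the opposite inequality for $f$. Thus $f$ obeys the parallelogram law and is a quadratic form. Comparison with $J=0$ gives $f(\eta)\le|\eta|^2$.

(c) The argument in (b) also applies to $\log M_T$. It gives $\log M_T(\eta)\ge\frac12\operatorname{Var}(\eta\cdot x_T)$, so $f(\eta)\ge\limsup\operatorname{Var}(\eta\cdot x_T)/2T$.

Take $T$ to be an integer and condition on $x_1,\dots,x_T$ modulo $\mathbb Za$. The increments are then independent, each with values in a coset $y+\mathbb Za$. The law of each lies within a factor $e^{2\|W\|_\infty}$ of the discrete Gaussian proportional to $e^{-|y+la|^2/4}$. The variance of $l$ is therefore bounded below uniformly in $y$. Hence $\operatorname{Var}(\eta\cdot x_T)\ge2cT(\eta\cdot a)^2$. ∎

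We call $D=\operatorname{rank}f$ the **superfluid dimension**.

### C. Steady-state properties

We have $\Theta=\frac p2\sum_{n\in\mathcal N_0}G_n$ and $B=\frac12(1+G_{2e_c})$, with $0\le G_n\le1$. Equation (2) is the fixed-point equation of the map

$$(X,Y)\mapsto\Big(\frac{\Theta d}{d^2+\kappa^2},\ \frac{\Theta^2}{d^2+\kappa^2}\Big),\qquad d=\delta-B .$$

Since $d\ge\delta-1>\kappa$, both components increase with $\Theta$ and $B$. By Proposition 2(a), the map is non-decreasing in $X$, $Y$ and $p$. It preserves the box $0\le X,\sqrt Y\le2p/(\delta-1)$.

By Tarski's theorem it has a largest fixed point. This is the supremum of all points that the map does not lower, so it is non-decreasing in $p$. We study this brightest steady state and put $p_c=\inf\{p:X>0\}$.

Let $\mu(s)=s+O(s^3)$ be the average of $\cos y$ in the ground state of $-\partial_y^2-s\cos y$. Switching off every coupling but one gives

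$$G_n\ge\mu\big(J_n/|\mathbf k_n|^2\big).\tag{5}$$

Also $\sum_\pm|\mathbf k_c\pm\mathbf k_j|^{-2}=\sin^{-2}\theta_j$ and $d\le\bar\delta=\delta-\frac12$. Hence the map does not lower $(X,0)$, for small $X>0$, once $p^2$ exceeds the right side of

$$p_c^2\le\frac{2(\bar\delta^2+\kappa^2)}{\bar\delta\,(\sin^{-2}\theta_1+\sin^{-2}\theta_2)}.\tag{6}$$

At $\kappa=0$ the right side is the HP threshold of Ref. [3], which is thus an upper bound for the untruncated threshold. Appendix B shows that $p_c>0$ when $r\le1$.

For $\kappa=0$ one may instead use the ground state, the largest minimiser of $\bar\delta\alpha^2-\Lambda(0)$ over $\alpha\ge0$. By Proposition 2(a) and convexity, $\Lambda(0)$ has increasing differences in $(\alpha,p)$, so this minimiser is non-decreasing in $p$. It solves (2), and by (5) it is nonzero above the bound (6). Our proofs use only these properties, so they cover this choice too.

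## IV. Results and discussion

**Theorem.** *Let $\delta>1+\kappa$, and evaluate $f$ and $D$ in the self-consistent state.*

*(i) For all angles, $f$ and $D$ are non-increasing in $p$, and $D\ge r$. There is a $p_*\in[p_c,\infty]$ with $D=2$ for $p<p_*$ and $D<2$ for $p>p_*$.*

*(ii) For every pair of angles with $r=1$, we have $0<p_c\le p_*<\infty$, and $D=1$ for all $p>p_*$. There the superfluid fraction is positive along the period and exactly zero across it.*

*(iii) Fix $\gamma>0$ and consider angles with $\pi/4\le\theta_2\le3\pi/4$ and*

$$|\mathbf k_n|\ge\gamma\,\theta_1|n|^{-4}\quad\text{for all }n\in\mathbb Z^3\setminus\{0\}.\tag{7}$$

*Then $p_*/p_c\to\infty$ as $\theta_1\to0$.*

*(iv) For each $D_0\in\{0,1,2\}$, there is a dense set of angle pairs at which $D=D_0$ throughout the super-radiant phase.*

For part (i), every coupling $J_n$ is non-decreasing in $p$, so Proposition 2 applies. Below $p_c$ only the doubly periodic pump lattice is present, and Proposition 2(c) gives $D=2$. In particular, a direction that has stopped being superfluid never becomes superfluid again at a stronger pump.

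### A. The one-dimensional phase

**Proposition 3.** *Let $r=1$, let $a$ be a period, and let $e\perp a$ be a unit vector. There is a finite $J_*$, depending only on the angles, such that $Q(e)=0$ whenever $pX\ge J_*$.*

The proof is in Appendix C. Since $X$ is non-decreasing and is positive above $p_c$, the product $pX$ tends to infinity with $p$. So $f(e)=0$ at a finite pump strength, while $f(a)>0$ by Proposition 2(c). Together with part (i) and Appendix B, this proves part (ii).

The transverse superfluid fraction is positive for $p<p_*$ and vanishes identically for $p>p_*$. It is therefore not analytic at $p_*$.

The effect does not disappear abruptly under a small misalignment. By Lemma 1(a) and Proposition 2(b), $f(e)$ at fixed couplings is upper semicontinuous in the angles at points with $r\le1$. It therefore tends to zero as the angles approach a point of the one-dimensional phase.

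### B. The two-dimensional super-radiant phase

Part (iii) is proved in Appendix D. For small $\gamma$, its hypothesis holds on sets of positive measure.

For fixed $\theta_1$ and $n_2\ne0$, the vector $\mathbf k_n$ moves on a circle of radius $|n_2|$ as $\theta_2$ varies. For $n_2=0$ we have $|\mathbf k_n|\ge\sin\theta_1$. Summing over $n$, condition (7) excludes a set of $\theta_2$ of measure $O(\gamma\theta_1)$.

Next take the curve $\theta_2=(\pi+\theta_1)/2$ and put $\beta=2\sin(\theta_1/2)$. Then $\nu\propto(1,-1,\beta)$, so $r=1$ for irrational $\beta$. In suitable axes,

$$\mathbf k_n=\big((n_c+n_1)\cos(\theta_1/2),\ (n_1-n_c)\beta/2+n_2\big).$$

For small $\theta_1$, condition (7) follows from $\operatorname{dist}(l/\beta,\mathbb Z)\ge2\gamma/l^2$ for all $l\ge1$. This excludes a fraction $O(\gamma)$ of each unit interval of $1/\beta$. On a subset of the curve of positive length, increasing the pump therefore gives three successive phases:

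$$\text{normal, }D=2\ \xrightarrow{\ p_c\ }\ \text{super-radiant, }D=2\ \xrightarrow{\ p_*\ }\ \text{super-radiant, }D=1 .$$

## V. Classification of the super-radiant phases

Ref. [3] assigns a dimension from the arrangement of density maxima. The density, however, is never strictly one-dimensional. By (5), all four peaks at $\mathbf k_c\pm\mathbf k_j$ are present whenever $X>0$, and $\mathbf k_c+\mathbf k_j$ is orthogonal to $\mathbf k_c-\mathbf k_j$. The superfluid dimension instead records the directions in which the condensate can flow. For the following configurations of Ref. [3], all with $\theta_1=\pi/6$, it behaves as shown.

| $\theta_2$ | relation $m$ | $r$ | $D$ as $p$ increases |
|---|---|---|---|
| $\pi/6$ | parallel pumps | 2 | always 2, by Proposition 2(c) |
| $\pi/4$ | none | 0 | non-increasing |
| $\pi/3$ | $(1,0,-1)$ | 1 | $2\to1$ |
| $\pi/2$ | $(0,1,2)$ | 1 | $2\to1$ |
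| $2\pi/3$ | $(1,0,-2)$ | 1 | $2\to1$ |

The two notions of dimension can disagree. The tube-like pattern at $\theta_2=\pi/6$ remains a two-dimensional superfluid, while the pattern at $2\pi/3$ becomes a one-dimensional one. Mirror-symmetric pumps, $\theta_2=\pi-\theta_1$, also show the transition whenever $\cos\theta_1$ is irrational.

Part (iv) is proved in Appendix E. It shows that, in the infinite system, the superfluid tensor of the super-radiant phase is not continuous on any open set of angles.

## VI. Effect of repulsive interactions

The one-dimensional phase also constrains an interacting gas in the same light field. Suppose $pX\ge J_*$. By (3), for each $\epsilon'>0$ there is an $F$, with $F-e\cdot x$ bounded, such that

$$|\nabla F|^2\le H-E_0+\epsilon'.\tag{8}$$

Consider any real many-body state with non-negative interaction energy and total energy per atom at most $E_0+\epsilon$. Multiplying it by $\exp[i\vartheta\sum_jF(x_j)]$ imposes a mean phase gradient $\vartheta e$. By (8), this costs at most $\vartheta^2(\epsilon+\epsilon')$ per atom, compared with $\vartheta^2$ in free space.

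Leggett's variational bound [20] on the transverse superfluid fraction is therefore at most $\epsilon$, the excess energy per atom in recoil units. We do not claim that the transition stays sharp at nonzero interaction strength.

## VII. Conclusions

Without any truncation in momentum, the two-pump cavity has a well-defined superfluid dimension that can only decrease with the pump strength. In every geometry with exactly one independent period, it drops from two to one at a single finite pump strength. For the angles of Section IV B, this is a second transition inside the super-radiant phase.

We have not computed $p_*$ or its critical exponent, and we have not examined the dynamical stability of the lossy steady state. For a prescribed pair of angles with $r=0$, we have not determined whether $p_*$ is finite.

## Appendix A: Proof of Lemma 1

(a) By the Markov property, $\max_{\mathbb T}Z_T$ is submultiplicative in $T$ and $\min_{\mathbb T}Z_T$ is supermultiplicative. The functions $T^{-1}\log Z_T$ are Lipschitz in $\phi$, uniformly in $T$.

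The function $e^{\eta\cdot x}Z_T(\phi+Kx,\eta)$ is a positive solution of the heat equation with a bounded potential. For $|x|\le R$ and $T\ge1$, the parabolic Harnack inequality gives

$$Z_T(\phi+Kx,\eta)\le C_RZ_{T+1}(\phi,\eta)\le C_R'Z_T(\phi,\eta).$$

The set $\{Kx:|x|\le R\}$ is $\epsilon$-dense in $\mathbb T$ for large $R$. So the oscillation of $T^{-1}\log Z_T$ on $\mathbb T$ tends to zero, and the limit is uniform.

For every $T$ and all angles,

$$\min_{\mathbb T^3}T^{-1}\log Z_T\le\Lambda\le\max_{\mathbb T^3}T^{-1}\log Z_T .$$

Both bounds are continuous in the angles, and they have the same limit when $r\le1$. This proves continuity there.

(b) Put $e^\sigma=\int_0^Te^{tE}Z_t(\cdot,\eta)\,dt$. Then

$$(H_\phi-E)w=e^{\eta\cdot x}\big[1-e^{TE}Z_T(\phi+Kx,\eta)\big],$$

which has the required sign for large $T$.

(c) Let $E<-\Lambda(\eta)=-\Lambda(-\eta)$, and take the supersolutions $w_\pm$ for $\pm\eta$. Set $F=\frac12\log(w_+/w_-)$ and $w=\sqrt{w_+w_-}$. Then

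$$(H-|\nabla F|^2-E)w=\frac w2\sum_\pm\frac{(H-E)w_\pm}{w_\pm}\ge0 .$$

A positive supersolution implies $H-|\nabla F|^2\ge E$.

Conversely, let $E>-\Lambda(\eta)$, with subsolution $w$, and let $F$ be admissible. The function $h=e^{-F}w$ is bounded above and away from zero. For a cutoff $\chi$ to a disc of radius $R$,

$$\langle\chi h,(H-E)\chi h\rangle\le\int|\nabla\chi-\chi\nabla F|^2h^2=\int|\nabla F|^2\chi^2h^2+O(R).$$

Since $\|\chi h\|^2\ge cR^2$, we get $\inf\operatorname{spec}(H-|\nabla F|^2)\le E$.

For $\eta=0$ the same arguments show that $E_0$ is also the bottom of the spectrum of each $H_\phi$, $\phi\in\mathbb T$, on a cylinder $\mathbb R^2/\mathbb Za$. ∎

## Appendix B: Positivity of the threshold in Section III

Let $r\le1$ and $p\le1$. Let $\psi_0$ be the periodic ground state of the pump lattice, and let $W'$ be the cavity-dependent part of $W$, with couplings $J'$.

The wave vectors of $W'\psi_0^2$ are $n_c\mathbf k_c+n_1\mathbf k_1+n_2\mathbf k_2$ with $|n_c|=1,2$. They form four shifted lattices that avoid the origin. Hence $W'\psi_0^2=\nabla\cdot V$ with $\|V\|_\infty\le C|J'|$.

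For a real state $\psi_0u$, the energy relative to the pump ground energy is

$$\int\psi_0^2|\nabla u|^2+2\int u\,V\cdot\nabla u\ \ge\ -C|J'|^2\int\psi_0^2u^2 .$$

So $W'$ raises $\Lambda(0)$ by an amount between $0$ and $C|J'|^2$. Convexity then gives $G_n\le C|J'|$ for $n\in\mathcal N_0$. Equation (2) yields $|\alpha|\le Cp(pX+Y)\le C'p^2|\alpha|$, which forces $\alpha=0$ for small $p$. ∎

## Appendix C: Derivation of the one-dimensional phase in Section IV

By Proposition 2(a), it suffices to treat $J_n=\lambda^2$ on $\mathcal N_0$, with all other couplings zero and $\lambda$ large. After adding a constant,

$$H_\phi=-\Delta+\lambda^2U(\phi+Kx),\qquad U(\phi)=\sum_{n\in\mathcal N_0}(1-\cos n\cdot\phi).$$

We work on the cylinder $\mathbb R^2/\mathbb Za$ and let $\mathcal C_L$ be its part with $|e\cdot x|<L$. Constants without a subscript $\lambda$ are independent of $\lambda$ and $L$. Terms $o(1)$ vanish as $\lambda\to\infty$, uniformly in $L$.

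Suppose that $Q(e)>0$. We derive incompatible lower and upper bounds on a determinant.

**1. Solutions at every real phase.** Choose $E$ with $\max\{-\Lambda(e),E_0-1\}<E<E_0$. Since $\mathbb T=\mathbb T^3$, Lemma 1(b) gives a subsolution $w=e^{e\cdot x+\sigma(\phi+Kx)}$ for every real $\phi$. It is well defined on the cylinder because $e\cdot a=0$.

Solve $(H_\phi-E)u=0$ in $\mathcal C_L$ with $u=w$ on the boundary. As $H_\phi-E\ge E_0-E>0$, the maximum principle and the energy estimate give, uniformly in $\phi$,

$$u\ge w,\qquad \|u\|_{H^1(\mathcal C_L)}\le C_\lambda e^{2L}.\tag{C1}$$

**2. The deepest wells.** The function $U$ is periodic under the lattice $\Gamma=2\pi\mathbb Z^3+\{0,(\pi,\pi,\pi)\}$, and $U\ge c\operatorname{dist}(\phi,\Gamma)^2$. Choose $b\in\mathbb R^3$ so that

$$U(Kx+sb)=q(x)+s^2+O(|x|^4+s^4),$$

with $q$ a positive definite quadratic form. Let $\varepsilon_0$ and $\varepsilon_0+g$ be the two lowest levels of $-\Delta+q$. For complex $|z|\le1$ put

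$$A(z)=\lambda^{-1}\big(H_{\lambda^{-1/2}zb}-E\big).$$

Write each $\ell\in\Gamma$ as $Kx_\ell-\lambda^{-1/2}z_\ell b$. Call $x_\ell$ a well if $|z_\ell|\le Z$, where $Z$ is a large constant. Since $\Gamma$ is discrete, distinct wells on the cylinder are at least a fixed distance apart.

On the disc of radius $\lambda^{-1/3}$ around a well,

$$\lambda U=\lambda q(x-x_\ell)+(z+z_\ell)^2+o(1).$$

For real $z$, outside the discs of half this radius,

$$\lambda U\ge c\min\{\lambda^{1/3},(Z-1)^2\}\ge\varepsilon_0+g .$$

Take a quadratic partition of unity adapted to the discs. Its localisation error in $A$ is $O(\lambda^{-1/3})$. Let $\zeta_\ell$ be the oscillator ground state at $x_\ell$, multiplied by the corresponding cutoff and normalised. Let $\Pi$ project on the span of these disjointly supported states. The standard harmonic approximation [21] now gives $E/\lambda=\varepsilon_0+o(1)$ and

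$$A(z)\zeta_\ell=(z+z_\ell)^2\zeta_\ell+o(1),\qquad A(z)\ge g(1-\Pi)-o(1)\quad(z\text{ real}).\tag{C2}$$

The first relation also holds for complex $z$, and its error is supported in the disc of $\ell$.

An imaginary part $y$ of $z$ lowers the real part of $\lambda U$ by at most $Cy^2$. So there is a constant $z_0>0$, with $z_0^2\le g/2$, such that $\tilde A(z)=A(z)+g\Pi$ satisfies

$$\operatorname{Re}\tilde A(z)\ge g/2\qquad(|z|\le z_0).\tag{C3}$$

**3. A lower bound on the determinant.** Let $\Pi_L$ project on the wells with $|e\cdot x_\ell|\le L+1$. Its rank is at most $C_0L$. On its range define the analytic matrix

$$M(z)=1-g\,\Pi_L\tilde A(z)^{-1}\Pi_L .$$

By (C2) and (C3), $\|M\|\le3$ and, in operator norm,

$$M(z)=\operatorname{diag}\Big(\frac{(z+z_\ell)^2}{g+(z+z_\ell)^2}\Big)+o(1).$$

At $z=iz_0/2$ we have $|z+z_\ell|^2\ge z_0^2/4$ for every well. So all singular values of $M(iz_0/2)$ exceed a fixed positive constant, and $|\det M(iz_0/2)|\ge e^{-CL}$. Also $|\det M|\le3^{C_0L}$ on the whole disc $|z|\le z_0$. The two-constants theorem on the upper half-disc gives

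$$\max_{-z_0\le z\le z_0}|\det M(z)|\ge e^{-C_1L}.\tag{C4}$$

**4. An upper bound at real phases.** Fix $\tau=3+C_1+C_0\log9$. Put $\rho=e^{-\tau|e\cdot x|}$ and $\|v\|_\rho=\|\rho v\|$.

Conjugation by $\rho$ changes the real part of the kinetic term of $\tilde A$ by $-\tau^2/\lambda$. It changes $\Pi$ and $\Pi_L$ by $o(1)$, since $\rho$ varies by a factor $1+o(1)$ on each disc. For large $\lambda$, therefore,

$$\|\tilde A^{-1}\|_\rho\le4/g,\qquad\|\Pi_L\|_\rho\le2,\qquad\|M\|_\rho\le9 .$$

For real $z$, take $u$ from step 1 at the phase $\lambda^{-1/2}zb$. Cut it off smoothly in $L-1\le|e\cdot x|\le L$ to obtain $v$, and put $R=A(z)v$. By (C1),

$$\|v\|_\rho\ge c_\lambda,\qquad\|R\|_\rho\le C_\lambda e^{-(\tau-2)L}.$$

With $\xi=\Pi v=\Pi_Lv$ we have

$$v=\tilde A^{-1}(g\xi+R),\qquad M\xi=\Pi_L\tilde A^{-1}R .$$

The first identity gives $\|\xi\|_\rho\ge c_\lambda/8$ for large $L$. The second then shows that $M$ has a singular value at most $C_\lambda e^{-(\tau-2)L}$ in the $\rho$-norm. The modulus of a determinant is the product of the singular values in any Hilbert norm. Hence, for all real $|z|\le z_0$,

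$$|\det M(z)|\le C_\lambda\,9^{C_0L}e^{-(\tau-2)L}=C_\lambda e^{-(C_1+1)L}.$$

This contradicts (C4) as $L\to\infty$. Thus $Q(e)=0$. ∎

## Appendix D: Derivation of the two-dimensional phase in Section IV

By (6), $p_c\le C\theta_1$. It suffices to show that, for each fixed $P$, we have $D=2$ for $p\le P\theta_1$ once $\theta_1$ is small. In this range every $J_n$ is $O(\theta_1^2)$.

We construct a ground state $e^{S(Kx)}$. On $\mathbb T^3$ write $\nabla=K^{\mathsf T}\partial_\phi$, and let $\|\cdot\|_y$ be the supremum on the strip $\max_j|\operatorname{Im}\phi_j|<y$. The residual of an approximate solution $(S,E)$ is

$$R=\Delta S+\nabla S\cdot\nabla S+W+E .$$

**1. First approximation.** Among the wave vectors of $W$, only the one with $n_0=e_c-e_1$ is small, with $|\mathbf k_{n_0}|=\beta=2\sin(\theta_1/2)$. Let $S_0$ be the logarithm of the ground state of $-\partial^2-(J_{n_0}/\beta^2)\cos(\cdot)$, evaluated at $\phi_c-\phi_1$.

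The ratio $J_{n_0}/\beta^2$ stays bounded. So $S_0$ is bounded and analytic on a fixed strip, with $|\operatorname{Im}S_0|\le1/4$ and $\nabla S_0=O(\theta_1)$. Put

$$S_1=\sum_{n\ne n_0}J_n|\mathbf k_n|^{-2}\cos n\cdot\phi=O(\theta_1^2).$$

For a suitable $E$, the residual of $S_0+S_1$ is $2\nabla S_0\cdot\nabla S_1+\nabla S_1\cdot\nabla S_1=O(\theta_1^3)$.

**2. Newton step.** Suppose $S$ is bounded on a strip of width $y$, with $|\operatorname{Im}S|\le3/4$. Then $\operatorname{Re}e^{2S}\ge c>0$. Let $\bar R$ be the mean of $R$ with weight $e^{2S}$. We solve

$$\nabla\cdot(e^{2S}\nabla s)=-e^{2S}(R-\bar R).\tag{D1}$$

The residual of $(S+s,E-\bar R)$ is then exactly $\nabla s\cdot\nabla s$.

Put $\gamma_1=\gamma\theta_1$, and let $C_h$ denote a constant times a fixed power of $1/h$. By (7), $e^{2S}(R-\bar R)=\nabla\cdot V$ with $\|V\|_{y-h}\le C_h\gamma_1^{-1}\|R\|_y$.

Let $\mathcal P$ be the orthogonal projection in $L^2(\mathbb T^3;\mathbb C^2)$ onto fields with $\hat v(0)=0$ and $\hat v(n)\parallel\mathbf k_n$. For each complex shift $\zeta$ in the strip of width $y-h$, the Lax–Milgram lemma gives a unique $v_\zeta$ in its range with

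$$\mathcal P\big[e^{2S(\cdot+\zeta)}v_\zeta+V(\cdot+\zeta)\big]=0,\qquad\|v_\zeta\|_{L^2}\le C\|V\|_{y-h}.$$

This solution is holomorphic in $\zeta$, and for real $\zeta$ it is a translate of $v_0$. Hence $\hat v_\zeta(n)=e^{in\cdot\zeta}\hat v_0(n)$ throughout the strip, and

$$|\hat v_0(n)|\le C\|V\|_{y-h}\,e^{-(y-h)|n|_1}.$$

Thus $v_0=\nabla s$, where $s$ is real on $\mathbb T^3$ and solves (D1), with

$$\|\nabla s\|_{y-2h}\le C_h\gamma_1^{-1}\|R\|_y,\qquad\|s\|_{y-2h}\le C_h\gamma_1^{-2}\|R\|_y .$$

**3. Convergence.** The quantity $\epsilon=\|R\|/\gamma_1^2$ is replaced by at most $C_h\epsilon^2$ at each step. Initially it is $O(\theta_1)$. Halve $h$ at each step, so that a strip of positive width remains. For small $\theta_1$ the iteration converges, and the corrections sum to less than $1/4$, which preserves the hypothesis on $S$.

We obtain a solution $\psi=e^{S(Kx)}$ of $H\psi=E\psi$ that is bounded above and away from zero. Therefore $E=E_0$.

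Finally, test (3) on cutoffs of $\psi$ to large discs. Every admissible $F$ has mean gradient $\eta$, so the mean of $|\nabla F|^2$ is at least $|\eta|^2$. This gives $Q(\eta)\ge(\inf\psi/\sup\psi)^2|\eta|^2$, and $D=2$. ∎

## Appendix E: Derivation of the dense sets in Section V

The points with $r=2$ are dense and have $D=2$. For the other two values we use approximation by periodic lattices, in the spirit of Ref. [22]. By monotonicity it suffices to take $J_n=j>0$ on $\mathcal N_0$ and all other couplings zero.

Fix a point $\theta^0$ with $r=2$, and a primitive integer vector $n$ with $\mathbf k_n=0$ there. We claim that

$$f(\mathbf k_n/|\mathbf k_n|)\to0\quad\text{as }\theta\to\theta^0,\ \theta\ne\theta^0.\tag{E1}$$

At $\theta^0$, each $H_\phi$ is periodic. Its ground energy $E(\vartheta)$ is an even continuous function of $\vartheta=n\cdot\phi$.

In the plane-wave basis, $H_\phi$ has hopping amplitudes $-\frac j2e^{\pm in'\cdot\phi}$ with $n'\in\mathcal N_0$. Replacing the Fourier coefficients of a state by their moduli shows that $E(\vartheta)\ge E(0)$. By the Perron–Frobenius theorem, equality requires the total phase around every closed hopping loop to be trivial. The vector $2n$ is an integer combination of $\mathcal N_0$ and defines such a loop, with phase $2\vartheta$. Hence $E(\pm\pi/2)>E(0)$.

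Choose a smooth, even, $2\pi$-periodic function $\omega$ of mean one, supported near $\pm\pi/2$. Choose $s>0$ so small that $E(\vartheta)-s^2\omega(\vartheta)^2\ge E(0)$ for all $\vartheta$. For $\theta$ near $\theta^0$, put $e=\mathbf k_n/|\mathbf k_n|$ and use in (3) the function

$$F(x)=\frac{s}{|\mathbf k_n|}\int_0^{\mathbf k_n\cdot x}\omega(\vartheta)\,d\vartheta .$$

Let $\tilde Z_T$ be the path integral for the potential $W+s^2\omega(n\cdot\phi)^2$. For every $T$ we obtain

$$\Lambda(se)\le T^{-1}\log\max_{\mathbb T^3}\tilde Z_T(\cdot,0).$$

The right side is continuous in $\theta$. At $\theta^0$ it is at most $-E(0)+C/T$, because $n\cdot\phi$ is constant along paths and the periodic ground states obey a uniform Harnack bound. Compactly supported trial states give $\liminf_{\theta\to\theta^0}\Lambda(0)\ge-E(0)$. Thus $Q(se)\to0$, and $f(e)\le Q(se)/s^2$ proves (E1).

The map $\theta\mapsto\mathbf k_n$ is a local diffeomorphism at $\theta^0$, since $n_1n_2\ne0$ and $\mathbf k_1,\mathbf k_2$ are independent. So $\theta^0$ can be approached through points with $r\le1$ at which $\mathbf k_n$ has any prescribed direction $e$. By (E1) and upper semicontinuity, the set $\{\theta:f(e)<1/l\text{ at }j=1/l\}$ has dense interior.

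Intersect these interiors over all $l\ge1$ and two independent directions $e$. Baire's theorem and monotonicity in $j$ give a dense $G_\delta$ set on which $f=0$ for every $j>0$. There $D=0$ whenever $X>0$.

Finally, consider a curve $m\cdot\nu=0$, with period $a$ given by $Ka=2\pi m$. Points with $r=2$ are dense on it. For each of them $n\cdot m=0$, so $\mathbf k_n\cdot a=0$ along the whole curve. The same Baire argument, applied within the curve, gives a dense subset with $r=1$ on which $f(e)=0$ for $e\perp a$ and every $j>0$. There $D=1$ by Proposition 2(c). The union of these curves is dense, which completes the proof of part (iv). ∎
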